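# Noise phase diagrams and undecidability for stationary Fokker–Planck equations with quadratic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the existence of a stationary measure of a Fokker–Planck equation can depend on the intensity of an additive noise. For a smooth drift that causes no explosion, the intensities giving a stationary measure and those giving transience form two disjoint $F_\sigma$ sets. We prove that every such pair is realized by a quadratic drift in one fixed dimension. We also construct a single quadratic drift with rational coefficients for which neither the existence nor the nonexistence of a stationary measure is semidecidable in the intensity. Consequently, no effectively checkable class of Lyapunov or anti-Lyapunov functions can settle the existence problem.

*MSC.* Primary 35Q84, 60J60; secondary 03D35, 37B25.

*Keywords.* Fokker–Planck equation, stationary measures, Lyapunov functions, recurrence, undecidability.

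## 1. Introduction

Consider the stationary Fokker–Planck equation
$$
\varepsilon\Delta u-\operatorname{div}(Vu)=0,\qquad u\ge0,\qquad \int_{\mathbb R^n}u\,dx=1, \tag{1.1}
$$
where $V$ is a smooth vector field on $\mathbb R^n$ and $\varepsilon>0$. The measure $u\,dx$ defined by a solution is a *stationary measure*. The associated diffusion and its generator are
$$
dX=V(X)\,dt+\sqrt{2\varepsilon}\,dW,\qquad \mathcal L=\varepsilon\Delta+V\cdot\nabla. \tag{1.2}
$$
We call $V$ *nonexplosive* if (1.2) has global solutions for every $\varepsilon>0$, and *quadratic* if it is a polynomial of degree at most two.

We use the following classical facts for nonexplosive $V$; see [2, 14, 16] and [7, Theorem 4.9.17]. The diffusion is either recurrent or transient. If the mean hitting time of some compact set is locally bounded, then a stationary measure exists. If a stationary measure exists, then it is unique and every ball is reached from every point in finite mean time.

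**Definition 1.1.** The *phase diagram* of a nonexplosive field $V$ is the pair
$$
\mathcal P(V)=\{\varepsilon:\text{(1.1) has a solution}\},\qquad \mathcal T(V)=\{\varepsilon:\text{(1.2) is transient}\}.
$$
At the remaining intensities the diffusion is null recurrent.

Our first result classifies phase diagrams.

**Theorem A.** *There is an integer $n$ such that the following are equivalent for $P,T\subset(0,\infty)$.*

(a) *$P$ and $T$ are disjoint $F_\sigma$ sets.*

(b) *$(P,T)$ is the phase diagram of a smooth nonexplosive field in some dimension.*

(c) *$(P,T)$ is the phase diagram of a nonexplosive quadratic field on $\mathbb R^n$.*

For example, there is a quadratic drift that has a stationary measure exactly when $\varepsilon$ is rational, and is transient exactly when $\varepsilon-\sqrt2$ is rational. The degree is optimal. An affine drift has a stationary measure if and only if all eigenvalues of its linear part have negative real parts, whatever $\varepsilon$ is.

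The standard way to solve (1.1) is to find a *Lyapunov function*: a nonnegative $C^2$ function $U$, tending to infinity at infinity, with $\mathcal LU\le-1$ outside a compact set. Our second result limits this method and every other effective one. Let $E_1,E_2,\dots$ be the standard enumeration of the recursively enumerable sets of positive integers.

**Theorem B.** *There is a nonexplosive quadratic field $V$ with rational coefficients such that $1/k\in\mathcal P(V)$ if and only if $E_k$ is finite. Consequently:*

(a) *Neither $\{k:1/k\in\mathcal P(V)\}$ nor its complement is recursively enumerable.*

(b) *For infinitely many $\varepsilon=1/k$, a stationary measure exists but no semialgebraic Lyapunov function does.*

By a time change, (a) also applies to the drifts $kV$ with $\varepsilon=1$. Any sound criterion whose certificates can be listed and checked by a machine therefore leaves infinitely many cases of existence, and infinitely many cases of nonexistence, undecided.

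Both theorems follow from a general simulation result.

**Definition 1.2.** A *program* is an initial value problem
$$
\dot z=f(z),\qquad z(0)=z^0(\varepsilon),
$$
where $f:\mathbb R^d\to\mathbb R^d$ and $z^0:\mathbb R\to\mathbb R^d$ are polynomial and $z^0_1\equiv0$. An input $\varepsilon>0$ is *admissible* if the solution exists for all $t\ge0$. For such an input and $\theta\in\{0,2\}$:

(i) the program *settles at $\theta$* if $z_1(t)\to\theta$;

(ii) the program *lingers at $\theta$* if $\sup_{I_j}|z_1-\theta|\to0$ for some intervals $I_j$ whose lengths and left endpoints tend to infinity.

**Theorem C.** *For every program there is a nonexplosive quadratic field $V$ such that, for each admissible $\varepsilon$:*

(a) *if the program settles at $0$, then $\varepsilon\in\mathcal P(V)$;*

(b) *if it settles at $2$, then $\varepsilon\in\mathcal T(V)$;*

(c) *if it lingers at $2$, then $\varepsilon\notin\mathcal P(V)$;*

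(d) *if it lingers at $0$, then $\varepsilon\notin\mathcal T(V)$.*

*The dimension of $V$ depends only on $d$ and on bounds for the degrees of $f$ and $z^0$. If the program has rational coefficients, so does $V$.*

Lyapunov criteria for (1.1) go back to Has'minskii [14] and were extended to rough coefficients by Bogachev and Röckner [4]. Huang, Ji, Liu and Yi [13] derived measure estimates from Lyapunov and anti-Lyapunov functions in order to decide existence and nonexistence and to study vanishing noise. For polynomial drifts, systematic constructions of Lyapunov functions were developed by Athreya, Kolba and Mattingly [1] and by Herzog and Mattingly [12]. Birrell, Herzog and Wehr [3] found a transition from ergodicity to explosion in a planar quadratic family. Hairer [11] found an oscillator model in which existence depends on the temperature through a threshold.

Gamarnik [9] proved that positive recurrence is undecidable for constrained random walks. For polynomial differential equations without noise, Korda [15] proved that Lyapunov stability is undecidable, and Shevchenko, Liu and Liu [18] did the same for global asymptotic stability. Those arguments do not cover (1.2), where noise acts on every coordinate and any encoded state can be corrupted. On compact spaces, noise in fact tends to restore computability [6]. Our diffusion measures its own noise intensity and repeatedly erases and restarts its computation. It runs longer at larger radius, and it uses the result to move inward or outward.

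Several ingredients are borrowed. Circuits built from quadratic interactions come from Tao [20]. The passage from polynomial fields on spheres to conservative quadratic systems is due to Torres de Lizaur [21], and a related use of compactification appears in [8]. Theorem A uses the universal equation of Bournez and Pouly [5]. Theorem B uses the Davis–Putnam–Robinson–Matiyasevich theorem [10], with a trigonometric encoding in the style of Richardson [17]. Our dimensions are large, and we do not determine the smallest possible ones.

Section 2 constructs $V$, and Section 3 computes its radial motion at large radius. Theorems C, A and B are proved in Sections 4, 5 and 6, respectively.

Throughout, $\langle z\rangle=(1+|z|^2)^{1/2}$. Positive constants $c,C$ may depend on the program and on $\varepsilon$.

## 2. Ingredients of the construction

Fix a program. We first rewrite it as a conservative quadratic system.

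**Lemma 2.1 (Normal form).** *There are linear maps $\Omega:\mathbb R^N\to\mathfrak{so}(N)$ and $\Theta:\mathbb R^N\to\mathbb R$, and a polynomial $w^0:\mathbb R\to\mathbb R^N\setminus\{0\}$, with the following property. For admissible $\varepsilon$, the solution of*
$$
w'=\Omega(w)w,\qquad \varphi'=\Theta(w),\qquad w(0)=w^0(\varepsilon),\qquad \varphi(0)=0 \tag{2.1}
$$
*satisfies $\varphi(\tau)=z_1(t(\tau))$. Here $t(\cdot)$ is an increasing homeomorphism of $[0,\infty)$, and $\sup_\tau\,(t(j\tau)-t(\tau))<\infty$ for every $j>1$.*

*Proof.* We use the following step twice. Given a polynomial system $\dot z=f(z)$ and a polynomial $q$, take $D>\max(\deg f,\deg q)$. For $S=(S_0,\tilde S)$ put
$$
\hat f(S)=S_0^D\,(0,f(\tilde S/S_0)),\qquad A(S)=\hat fS^{\mathsf T}-S\hat f^{\mathsf T},\qquad Q(S)=|S|^2S_0^{D-1}q(\tilde S/S_0).
$$
Both $A$ and $Q$ are homogeneous polynomials of degree $D+1$, and $A$ is skew. Along $dS/du=A(S)S$ with $S(0)=(1,z(0))$, the norm $|S|$ is constant, $S_0>0$, and $\tilde S/S_0=z(t(u))$, where $dt/du=|S|^2S_0^{D-1}$. Moreover $\int Q\,du=\int q\,dt$. Since $S_0=|S|/\langle z\rangle$, the rate $dt/du$ is bounded above, and it is bounded below wherever $z$ is bounded.

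Apply this step to the program with $q=f_1$. Then adjoin a variable $\nu$ with $\nu'=-\nu^2$, $\nu(0)=1$, and multiply $A$ and $Q$ by $\nu$. The new time $u_1$ satisfies $u=\log(1+u_1)$.

The solution $(S,\nu)$ is bounded. A second application of the step, with $q=\nu Q$, therefore gives a time $\tau$ with $c\le du_1/d\tau\le C$. This proves the assertion about $t(\cdot)$.

Let $\hat S,\hat A,\hat Q$ result from the second application, and let $D'$ be the degree of $\hat A$. Put $w=\hat S^{\otimes D'}$. Then $\hat A$ and $\hat Q$ are linear in $w$, and the Leibniz rule gives (2.1). ∎

For $x=(a,b,h,w,g)\in\mathbb R^3\times\mathbb R^N\times\mathbb C=\mathbb R^{N+5}$, define $\dot x=F(x)$ by
$$
\dot a=-ab,\quad \dot b=a^2+2|w|^2-hb,\quad \dot h=b^2,\quad \dot w=-2bw+\Omega(w)w,\quad \dot g=i\Theta(w)g. \tag{2.2}
$$
The field $F$ is homogeneous quadratic, and $x\cdot F(x)=0$. Put $L_0=1+2\|\Omega\|$, fix an integer $M_0\ge100L_0$, and set
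$$
\alpha=M_0(1+|w^0(\varepsilon)|^2),\qquad x^0(\varepsilon)=(100\alpha,\ \alpha,\ 10^4\alpha,\ w^0(\varepsilon),\ 1).
$$
From this initial point, (2.2) runs (2.1) in logarithmic time, so errors grow only polynomially.

**Lemma 2.2 (Stability).** *Fix $\varepsilon>0$. There are $c,C>0$ with the following property. Let $T\ge1$, and let $x:[0,T]\to\mathbb R^{N+5}$ be continuous, with*
$$
|x(0)-x^0(\varepsilon)|\le\delta,\qquad \Big|x(t)-x(0)-\int_0^tF(x)\Big|\le\eta,\qquad \delta T^{1/100}+\eta T^3\le c.
$$
*Then $|x|\le C$. For each $1\le t\le T$ there is $\tau\in[c\log t-C,\ C\log t+C]$ such that*
$$
|\operatorname{Re}g(t)-\cos\varphi(\tau)|\le C(\delta T^{1/100}+\eta T^3).
$$

*Proof.* First suppose that $\eta=0$, and put $H=10^4\alpha$. The norm of $(a,b,h,w)$ is conserved and $h$ increases, so $h\in[0.99H,1.01H]$. The ratio $|w|/a^2$ is constant. The ratio $\varrho=b/a^2$ starts near $1/H$ and satisfies
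$$
\dot\varrho=1+2|w|^2/a^2-(h-2b)\varrho .
$$
While $\varrho\in[0.9/H,1.1/H]$, the variable $a$ decreases, $0<b\le H/1000$, and $b,|w|\le a/50$. The right side is then positive at the left endpoint of this interval and negative at the right endpoint. So $\varrho$ stays in the interval.

Since $(a^{-2})^{\displaystyle\cdot}=2\varrho$, with $t_*=H/(2a(0)^2)$ we obtain
$$
\frac{H}{3(t+t_*)}\le a^2\le\frac H{t+t_*},\qquad \frac c{t+t_*}\le|w|\le\frac1{M_0(t+t_*)}. \tag{2.3}
$$
In the time $\hat\tau=\int_0^t|w|$, the direction $w/|w|$ and the argument of $g$ solve the equations in (2.1). By Gronwall's inequality, the initial error grows at most by the factor $Ce^{L_0\hat\tau}\le CT^{1/100}$. This proves the claim with $\tau=\hat\tau/|w^0(\varepsilon)|$.

For general $\eta$, let $\hat x$ be the exact solution starting at $x(0)$, and put $\tilde x=x(0)+\int_0^tF(x)$. While $|\tilde x-\hat x|\le1$, we have $\dot{\tilde x}=F(\tilde x)+O(\eta)$. Let $d=(d_a,d_b,d_h,d_w)$ be the difference $\tilde x-\hat x$ with its $g$ component omitted.

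The $(a,b,h,w)$ subsystem is itself conservative. Using the same letters for it and expanding $(\hat x+d)\cdot F(\hat x+d)=0$, we find
$$
\begin{aligned}
d\cdot\big(F(\hat x+d)-F(\hat x)\big)&=-\hat x\cdot F(d)\\
&\le-hd_b^2+|d_b|\big(a|d_a|+b|d_h|+2|w||d_w|\big)+L_0|w||d_w|^2\\
&\le\Big(\frac{a^2+b^2+4|w|^2}{4h}+L_0|w|\Big)|d|^2\le\frac{|d|^2}{t+t_*},
\end{aligned}
$$
where $a,b,h,w$ are the components of $\hat x$. Hence $|d|\le C\eta(1+t)^2$. The equation for $g$ is a rotation, so the error in $g$ is at most $C\eta(1+t)^3$. For small $c$, the condition $|\tilde x-\hat x|\le1$ never fails. ∎

We now define $V$ by giving the drift $\mathcal LY$ of each coordinate $Y$. Every real coordinate has its own Brownian motion, as in (1.2). A *filter of $G$* is a new coordinate $Y$ with $\mathcal LY=-Y+G$. Fix an integer $s\ge10$ with $s>3\deg x^0$.

*Radius.* The coordinates $r,\xi\in\mathbb R$ and $v\in\mathbb R^3$ satisfy
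$$
\mathcal Lr=\xi^2+v_1,\qquad \mathcal L\xi=-r\xi,\qquad \mathcal Lv=B\times v-v+(0,0,1), \tag{2.4}
$$
where $B=(m,0,p_s)$, with $m$ and $p_s$ defined below.

*Powers.* Put $p_1=r$, and let $p_{j+1}$ be a filter of $rp_j$ for $1\le j<11s-1$.

*Noise meter.* The real coordinates $\chi,\beta,\Sigma$ satisfy
$$
\mathcal L\chi=-(1+\beta)\chi+p_7\xi,\qquad \mathcal L\beta=-\beta+\chi^2+p_5,\qquad \mathcal L\Sigma=-\Sigma+\chi^2. \tag{2.5}
$$

*Input.* Write $x^0(\varepsilon)=\sum_j\varepsilon^jx^0_j$, and put $q_0=p_s$. For $1\le j\le\deg x^0$, form a chain of filters starting from $\Sigma$. Each filters the product of its predecessor with $\Sigma$ (used $j-1$ times) or with $r$ (used $s-3j$ times). Call the last filter $q_j$, and put $\bar x=\sum_jq_jx_j^0$.

*Clock.* The coordinates $k,K\in\mathbb C$ satisfy
$$
\mathcal Lk=(-1+ip_{s-1})k,\qquad \mathcal LK=(-1+ip_{s-1})K+p_{11s-1}k. \tag{2.6}
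$$
Put $\lambda=\operatorname{Re}K$.

*Processor.* For $y\in\mathbb R^{N+5}$, $\zeta\in\mathbb C^{N+5}$ and $\Lambda\in\mathbb R$, put $x=y+\bar x$ and
$$
\begin{aligned}
\mathcal Ly&=F(x)-y+p_{6s}\operatorname{Re}\zeta,\\
\mathcal L\zeta&=-(1+\Lambda+i\lambda)\zeta-p_{6s}y,\\
\mathcal L\Lambda&=-\Lambda+|\zeta|^2+p_{8s}.
\end{aligned}\tag{2.7}
$$

*Output.* Let $m$ be a filter of $-\operatorname{Re}g$, where $g$ is the last component of $x$.

This field is quadratic and does not involve $\varepsilon$. Its dimension and coefficients are as claimed in Theorem C.

Informally, when $r$ is large, $p_j\approx r^j$, $\Sigma\approx\varepsilon r^3$ and $\bar x\approx r^sx^0(\varepsilon)$. Whenever $\lambda$ crosses zero, $\zeta$ drains $y$ and resets $x$ to $\bar x$. Between crossings, $x$ follows (2.2). The vector $v$ converts the result into a push on $r$ whose size is controlled even when the other components malfunction.

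Put $\rho=(1+r^2+\xi^2)^{1/2}$. Directly from (2.4),
$$
\mathcal L|v|^2\le-|v|^2+C,\qquad \mathcal L\langle v\rangle\le-\langle v\rangle+C,\qquad \mathcal L\rho=\frac{rv_1}{\rho}+O(\rho^{-1}). \tag{2.8}
$$

**Lemma 2.3 (Global bounds).** *There are an integer $\kappa$ and a smooth function $U\ge\rho^\kappa+\langle v\rangle^{4\kappa}$ such that*
$$
U\ge c|X|,\qquad |\nabla U|\le CU,\qquad \mathcal LU\le-U+C\rho^\kappa. \tag{2.9}
$$
*In particular $V$ is nonexplosive. There are also $C_1,C_2\ge1$ such that*
$$
\Phi_\pm=\rho\pm\big(\langle v\rangle+C_1\log U\big),\qquad \mathcal G=\{U\le C_2\rho^\kappa\}
$$
*have the following properties:*

(i) *$|\nabla\Phi_\pm|\le C$ and $\pm\mathcal L\Phi_\pm\le C$ everywhere;*

(ii) *$\pm\mathcal L\Phi_\pm\le-1$ outside $\mathcal G$;*

(iii) *on $\mathcal G$, $|v|\le C\rho^{1/4}$ and $\Phi_\pm=\rho+O(\rho^{1/4})$.*

*Proof.* Use $x$ in place of $y$ as a coordinate. Arrange the coordinates other than $r,\xi,v$ into blocks $Z_1,\dots,Z_J$, in the order in which they were defined. The pair $(\chi,\beta)$ is one block, and so is $(x,\zeta,\Lambda)$. Each other coordinate is a block by itself. Then
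$$
Z_j\cdot\mathcal LZ_j\le-|Z_j|^2+C|Z_j|\Big(\rho+\sum_{i<j}|Z_i|\Big)^3 .
$$
Indeed, the terms $\beta\chi^2$ cancel in the block $(\chi,\beta)$. For the processor, the left side equals
$$
-|x|^2-|\zeta|^2-\Lambda^2+x\cdot(\bar x+\mathcal L\bar x)+p_{6s}\,\bar x\cdot\operatorname{Re}\zeta+p_{8s}\Lambda. \tag{2.10}
$$

Put $\kappa_j=4^{J+1-j}$, $\kappa=4\kappa_1$, and
$$
U=\rho^\kappa+\langle v\rangle^{4\kappa}+\sum_j\langle Z_j\rangle^{\kappa_j}.
$$
Young's inequality gives
$$
\mathcal L\langle Z_j\rangle^{\kappa_j}\le-2\langle Z_j\rangle^{\kappa_j}+C\rho^{3\kappa_j}+C\sum_{i<j}\langle Z_i\rangle^{3\kappa_j}.
$$
Likewise $\mathcal L\langle v\rangle^{4\kappa}\le-2\langle v\rangle^{4\kappa}+C$ and $\mathcal L\rho^\kappa\le C\rho^\kappa+C\langle v\rangle^\kappa$. Since $3\kappa_j<\kappa_i$ for $i<j$, summation proves (2.9). In particular $\mathcal LU\le CU$, which excludes explosion.

By (2.8) and (2.9), $\pm\mathcal L\Phi_\pm\le C-C_1+C_1C\rho^\kappa/U$, with $C$ independent of $C_1$. Choosing $C_1$ and then $C_2$ large gives (i) and (ii). Property (iii) follows from $\langle v\rangle^{4\kappa}\le U$. ∎

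## 3. Radial motion at large radius

Fix an admissible $\varepsilon$. From now on, upper signs go with $\theta=0$ and lower signs with $\theta=2$. Write $\ell=\ell(R)=(\log R)^2$.

**Proposition 3.1.** *There are $0<c_*<C_*$ with the following property. Let $R\to\infty$ along a sequence for which*
$$
\sup\{|\varphi(\tau)-\theta|:\ c_*\log R\le\tau\le C_*\log R\}\to0 .
$$
*Start the diffusion at any points $X_0\in\mathcal G$ with $\rho(X_0)=R$. Then, with probability tending to one,*
$$
\pm\big(\Phi_\pm(X_\ell)-\Phi_\pm(X_0)\big)\le-\ell/4 .
$$

*Proof.* Put $\sigma=R^s$. All assertions below hold with probability tending to one, uniformly over the indicated times in $[0,\ell]$.

Only finitely many martingales $M$ occur. Where they are used, their integrands are bounded, after a rescaling that we indicate when needed. By truncation we may assume $d\langle M\rangle\le C\,dt$ throughout. Kolmogorov's criterion bounds the second moment of the $2/5$-Hölder norm of $M$ on each unit interval. Hence
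$$
|M_t-M_u|\le\ell\,|t-u|^{2/5}\qquad(|t-u|\le1).
$$
Suppose that $dY\le(-\omega_tY+G_t)\,dt+dM$ on $[u,t]$, with $\omega_t\ge\omega\ge1/4$. Variation of constants and integration by parts then give the pathwise estimate
$$
Y_t\le e^{-\omega(t-u)}|Y_u|+\omega^{-1}\sup|G|+C\ell\,\omega^{-2/5}. \tag{3.1}
$$
When the differential relation is an equality, this also applies to $-Y$.

**Step 1: the radius.** By (2.8) and Lemma 2.3(iii), $\mathbb E\int_0^\ell|v|\,dt\le CR^{1/4}$. Therefore $|\rho-R|\le R^{1/3}$, and
$$
r_t-r_u=\int_u^t\xi^2+O(R^{1/3}). \tag{3.2}
$$
Stopping in (2.9) gives $U\le R^{\kappa+1}$ on $[0,\ell]$.

Thus a delay of $(\log R)^{5/4}$ makes the initial term in (3.1) negligible. We impose finitely many such delays without further mention. Their total is less than $t_b=(\log R)^{3/2}$.

On $\{r\le-R/2\}$, with $e_0=4\varepsilon/R$,
$$
\mathcal L\log(e_0+\xi^2)\ge R\,\frac{\xi^4+e_0\xi^2/2+e_0^2/2}{(e_0+\xi^2)^2}\ge\frac R4 .
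$$
So the mean time needed to reach $\{r\ge-R/2\}\cup\{\rho\ge2R\}$ is $O(R^{-1}\log R)$. After that time, (3.2) keeps $r$ above $-2R/3$. As long as $r\le R-R^{1/2}$, we then have $\xi^2\ge cR^{3/2}$. Using (3.2) again, we obtain $r=R+O(R^{1/2})$ on $[2,\ell]$.

**Step 2: measuring $\varepsilon$.** By (3.1),
$$
p_j=R^j(1+O(R^{-1/2})),\qquad |\xi|\le C\ell R^{-2/5}.
$$
Since $\chi^2\ge0$, we have $\beta\ge R^5/2$. It follows that $|\chi|\le R^2$, and then that $\beta=R^5(1+O(R^{-1/2}))$.

The difference $Y=\chi-R^2\xi$ has drift $-(1+\beta)Y+O(R^{13/2})\xi$ and noise coefficient $O(R^2)$. So $|Y|\le C\ell R^{11/10}$, and
$$
\chi^2=R^4\xi^2+O(\ell^2R^{27/10}).
$$
Next, $d\xi^2=(-2r\xi^2+2\varepsilon)\,dt+2\sqrt{2\varepsilon}\,\xi\,dW$. The martingale here has integrand $O(\ell R^{-2/5})$. Integrating against $e^{-(t-u)}$ from the end of the preceding delay gives
$$
\int^te^{-(t-u)}\xi_u^2\,du=\frac\varepsilon R\big(1+O(\ell^2R^{-2/5})\big).
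$$
Consequently $\Sigma=\varepsilon R^3(1+O(R^{-1/4}))$. Passing through the input filters, we obtain
$$
\bar x=\sigma\big(x^0(\varepsilon)+O(R^{-1/4})\big),\qquad |\mathcal L\bar x|\le C\sigma. \tag{3.3}
$$

**Step 3: the clock.** Multiply $k$ and $K$ by $\exp(-i\int p_{s-1})$, and denote the results by $\tilde k,\tilde K$. By Lévy's characterization, $\tilde k$ is a planar Ornstein–Uhlenbeck process, and $|k|\le C\ell$. Also
$$
\tilde K=R^{11s-1}\big(Z+O(\ell R^{-1/2})\big),\qquad Z_t=\int^te^{-(t-u)}\tilde k_u\,du .
$$
The process $Z$ is Gaussian and $C\ell$-Lipschitz. After one further unit of time, its one-time densities are uniformly bounded. On a grid of spacing $cR^{-1/4}/\ell$, the probability that some value has modulus below $2R^{-1/4}$ is $O(\ell^2R^{-1/4})$. Therefore
$$
cR^{11s-5/4}\le|K|\le C\ell R^{11s-1},\qquad |\mathcal L\lambda|\le R^{12s-1}.
$$

It follows that $\arg K$ has drift $R^{s-1}(1+o(1))$ and noise coefficient $O(R^{2-11s})$. Let $t_1<t_2<\cdots$ be the times at which it first reaches the successive points of $\pi/2+\pi\mathbb Z$. Put $\delta_1=R^{1-4s}$ and $\delta_2=R^{-s-1}$. Then $t_{j+1}-t_j=(\pi+o(1))R^{1-s}$, and
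$$
\begin{aligned}
|\lambda|&\le R^{8s}&&\text{on }[t_j,\ t_j+\delta_1],\\
|\lambda|&\ge cR^{11s-4}&&\text{on }[t_j+\delta_2,\ t_{j+1}-\delta_2].
\end{aligned}\tag{3.4}
$$

**Step 4: rough bounds on the processor.** Since $|\zeta|^2\ge0$, we have $\Lambda\ge R^{8s}/2$. Let $Y=(R^{6s}+|x|^2+|\zeta|^2)^{1/2}$. Compute as in (2.10), and use
$$
p_{6s}\,\bar x\cdot\operatorname{Re}\zeta\le\Lambda|\zeta|^2+CR^{6s}.
$$
This gives $\mathcal LY\le-Y/2+CR^{3s}$, so $|y|\le CR^{3s}$. Applying (3.1) to $\langle\zeta\rangle$, and then to $\Lambda$, yields
$$
|y|\le CR^{3s},\qquad |\zeta|\le C\sigma,\qquad \Lambda=R^{8s}(1+o(1)). \tag{3.5}
$$

**Step 5: resetting.** Since $y\cdot F(y)=0$, we have $|y\cdot F(x)|\le C\sigma|y|(|y|+\sigma)$. Put $\gamma=R^{-2s}/10$ and
$$
Y=\big(1+|y|^2+|\zeta|^2+2\gamma\,y\cdot\operatorname{Re}\zeta\big)^{1/2}.
$$
On $[t_j,t_j+\delta_1]$, the terms of $\frac12\mathcal LY^2$ that do not involve $F$ are at most
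$$
-(1-o(1))\Big(R^{8s}|\zeta|^2+\frac{R^{4s}}{10}|y|^2\Big)+\frac{R^{6s}}4|y||\zeta|+C\le-\frac{R^{4s}}{20}\big(|y|^2+|\zeta|^2\big)+C.
$$
By (3.5), $\gamma|F(x)|\le C\sigma(|y|+\sigma)$. The terms involving $F$ are therefore $O(\sigma Y(Y+\sigma))$. Hence
$$
\mathcal LY\le-cR^{4s}Y+CR^{4s}.
$$
As $R^{4s}\delta_1=R$, estimate (3.1) gives $|y|+|\zeta|\le C\ell$ at time $t_j+\delta_1$. This holds for every $j$, regardless of what happened in earlier cycles.

Now put $Y^0=(1+|y|^2+|\zeta|^2)^{1/2}$. The terms containing $p_{6s}$ cancel in its drift, so $\mathcal LY^0\le C\sigma Y^0+C\sigma^2$ at all the times considered. Thus
$$
Y^0_t\le2Y^0_u+C\sigma/R\qquad(0\le t-u\le2\delta_2). \tag{3.6}
$$
Together with (3.3), this proves
$$
x(t_j+\delta_2)=\sigma\big(x^0(\varepsilon)+O(R^{-1/4})\big). \tag{3.7}
$$

**Step 6: running the program.** Put $\psi=p_{6s}/(1+\Lambda+i\lambda)$. From (2.7),
$$
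\mathcal L\big(x+\operatorname{Re}(\psi\zeta)\big)=F(x)-y+\mathcal L\bar x-p_{6s}(\operatorname{Re}\psi)\,y+\operatorname{Re}(\zeta\,\mathcal L\psi).
$$
On $I_j=[t_j+\delta_2,\,t_{j+1}-\delta_2]$, Step 3 and (3.5) give
$$
|\psi|\le CR^{4-5s},\qquad p_{6s}|\operatorname{Re}\psi|\le CR^{8-2s},\qquad |\mathcal L\psi|\le CR^{7-4s}.
$$
The corresponding martingale has bounded integrand. Therefore, as long as $|x|/\sigma$ stays below any fixed constant,
$$
x(t)-x(t_j+\delta_2)-\int_{t_j+\delta_2}^tF(x)=O(\sigma|I_j|+\ell)=O(R).
$$

Apply Lemma 2.2 to $u\mapsto\sigma^{-1}x(t_j+\delta_2+u/\sigma)$, with
$$
T\le4R,\qquad \delta=CR^{-1/4},\qquad \eta=CR^{1-s}.
$$
Take the fixed constant above to be twice the bound in that lemma. By continuity, it is never reached. So $|x|\le C\sigma$ on $I_j$, and by (3.5) and (3.6) also between the intervals $I_j$.

For $u\ge\sqrt R$, the time $\tau$ of Lemma 2.2 lies in $[c_*\log R,C_*\log R]$ for suitable $c_*,C_*$. Hence $\operatorname{Re}g=\sigma(\cos\theta+o(1))$, except during a fraction $O(R^{-1/2})$ of each cycle. It follows that, for $t\ge t_b$,
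$$
m=-\sigma(\cos\theta+o(1)),\qquad |\mathcal Lm|\le C\sigma,\qquad \int_{t_b}^\ell|\mathcal Lm|\,dt=o(\sigma\ell). \tag{3.8}
$$

**Step 7: the effect on $\rho$.** Let $\mathbf n=B/|B|$. By Step 2 and (3.8),
$$
\mathbf n=\frac{(-\cos\theta,0,1)}{\sqrt{1+\cos^2\theta}}+o(1),\qquad |\mathcal L\mathbf n|\le C,\qquad \int_{t_b}^\ell|\mathcal L\mathbf n|\,dt=o(\ell),
$$
and $\mathbf n$ has noise coefficient $O(1/\sigma)$. By (2.8), $\mathbb E|v_t|^2\le C$ and $|v_t|\le C\ell$ for $t\ge t_b$.

The integrals below are over $[t_b,\ell]$, and their error terms are understood in probability. We have
$$
\mathcal L(\mathbf n\cdot v)=-\mathbf n\cdot v+\mathbf n_3+v\cdot\mathcal L\mathbf n .
$$
By the Cauchy–Schwarz inequality, $\int\mathbf n\cdot v\,dt=\int\mathbf n_3\,dt+o(\ell)$. The equation for $v_2$, followed by an integration by parts, gives
$$
\int(\mathbf n_3v_1-\mathbf n_1v_3)\,dt=\int|B|^{-1}\big(dv_2+v_2\,dt-\sqrt{2\varepsilon}\,dW\big)=o(1).
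$$
Now use $v_1=\mathbf n_1(\mathbf n\cdot v)+\mathbf n_3(\mathbf n_3v_1-\mathbf n_1v_3)$ and (2.8). We obtain
$$
\rho_\ell-\rho_{t_b}=-\frac{\cos\theta}{1+\cos^2\theta}\,\ell+o(\ell).
$$
The coefficient of $\ell$ is $-1/2$ for $\theta=0$ and exceeds $1/3$ for $\theta=2$.

At times $t_b$ and $\ell$, both $\langle v\rangle$ and $\log U$ are $o(\ell)$. Finally, Lemma 2.3(i) bounds the increment of $\pm\Phi_\pm$ over $[0,t_b]$ from above by $o(\ell)$. The proposition follows. ∎

## 4. Proof of Theorem C

Call a large number $R$ a *$\theta$-level* if, for every starting point in $\mathcal G\cap\{\rho=R\}$,
$$
\mathbb E\exp\Big(\pm\frac{\Phi_\pm(X_\ell)-\Phi_\pm(X_0)}{\ell}\Big)\le e^{-1/5}. \tag{4.1}
$$
By Lemma 2.3(i), the exponentials in (4.1) are bounded in $L^2$. Proposition 3.1 and Lemma 2.1 therefore imply the following two statements.

- If the program settles at $\theta$, then all large $R$ are $\theta$-levels.
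- If it lingers at $\theta$, then for arbitrarily large $A$, all $R\in[A/2,2A^{10}]$ are $\theta$-levels.

For the second statement, note that the intervals in Definition 1.2 correspond to intervals of $\tau$ whose endpoint ratios tend to infinity.

Let $T_0$ be the first entrance time into $\mathcal G$. Let $T_{j+1}$ be the first time in $\mathcal G$ at or after $T_j+\ell(\rho(X_{T_j}))$. These times are finite by Lemma 2.3(ii), since $\Phi_+\ge0$.

**Lemma 4.1.** *Let $\rho_1$ be large, let $\rho_1<\rho_2\le\rho_1^{10}$, and suppose that all $R\in[\rho_1/2,2\rho_2]$ are $\theta$-levels. Start with $\Phi_\pm(X_0)\in(\rho_1,\rho_2)$. Then $\Phi_\pm$ leaves this interval almost surely.*

*Put $\rho^*=\rho_2$ if $\theta=0$ and $\rho^*=\rho_1$ if $\theta=2$. The probability of leaving at $\rho^*$ is at most*
$$
C\exp\big(-|\rho^*-\Phi_\pm(X_0)|/\ell(2\rho_2)\big).
$$

*Proof.* Put $\gamma=1/\ell(2\rho_2)$ and $Z=e^{\pm\gamma\Phi_\pm}$. Let $S$ be the exit time. By Lemma 2.3, $\mathcal LZ\le C\gamma Z$ everywhere and $\mathcal LZ\le0$ outside $\mathcal G$.

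On $\{T_j<S\}$, the radius $R=\rho(X_{T_j})$ is a $\theta$-level, and $c\le\gamma\ell(R)\le1$. By (4.1), Jensen's inequality and optional stopping,
$$
\mathbb E[Z_{T_{j+1}}\mid\mathcal F_{T_j}]\le e^{-c}Z_{T_j}.
$$
Hence $\mathbb E[Z_{T_j};\,T_j<S]\le e^{-cj}Z_0$, which proves that $S<\infty$.

On $\{T_j<S\}$, the maximal inequality bounds the conditional probability of reaching $\rho^*$ during $[T_j,T_{j+1}]$ by $Ce^{\mp\gamma\rho^*}Z_{T_j}$. On $[0,T_0]$ the bound is $e^{\mp\gamma\rho^*}Z_0$. Summing over $j$ finishes the proof. ∎

*Proof of Theorem C(a).* Suppose that all $R\ge R_0$ are $0$-levels. If $\rho(X_{T_j})\ge R_0$, then (4.1), Jensen's inequality and Lemma 2.3(ii) give
$$
\mathbb E\big[\Phi_+(X_{T_{j+1}})-\Phi_+(X_{T_j})\mid\mathcal F_{T_j}\big]\le-\tfrac15\,\mathbb E\big[T_{j+1}-T_j\mid\mathcal F_{T_j}\big].
$$
Also $\mathbb E\Phi_+(X_{T_0})+\mathbb ET_0\le\Phi_+(X_0)$. So the compact set $\mathcal G\cap\{\rho\le R_0\}$ is reached in mean time at most $5\Phi_+(X_0)$. A stationary measure therefore exists. ∎

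*Proof of Theorem C(b).* Start with $\Phi_-=2A$, where $A$ is large. Apply Lemma 4.1 successively on the intervals $(2^jA,2^{j+2}A)$, $j\ge0$, each time starting from $2^{j+1}A$. The probabilities of leaving at the lower endpoint sum to less than $1/2$.

Since there is no explosion, with probability at least $1/2$ we have $\rho\ge\Phi_->A$ for all time. The diffusion is transient. ∎

For the remaining parts we use Girsanov's theorem. Suppose that adding a control $\mathbf u$ to the drift on $[0,t]$ produces a nonexplosive law $\mathbb Q$. The relative entropy of $\mathbb Q$ is
$$
\mathcal H=\frac1{4\varepsilon}\,\mathbb E^{\mathbb Q}\int_0^t|\mathbf u|^2 .
$$
By the entropy inequality, an event of $\mathbb Q$-probability at least $1/2$ has $\mathbb P$-probability at least $e^{-2\mathcal H-2}$. The controls below act only on $(r,\xi)$, so the bounds on $v$ in (2.8) are unaffected.

*Proof of Theorem C(c).* Let $A$ be large, with all $R\in[A/2,2A^{10}]$ being $2$-levels. Start with $r=r_0$ and all other coordinates zero. Add $3A$ to the drift of $r$ on $[0,1]$.

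Since $\xi^2\ge0$, we can fix $r_0$ independently of $A$ so that $r_t\ge2+3At$ on $[0,1]$ with $\mathbb Q$-probability at least $9/10$. By (2.8) and (2.9),
$$
\mathbb E^{\mathbb Q}|v_1|^2\le C,\qquad \mathbb E^{\mathbb Q}U(X_1)\le CA^\kappa,
$$
where $v_1$ here denotes $v$ at time $1$. Consequently, with $\mathbb P$-probability at least $e^{-CA^2}$, the diffusion reaches $\{\Phi_-\ge2A\}$ before entering the unit ball. By Lemma 4.1, it then reaches $\{\Phi_-\ge A^{10}\}$ before $\{\Phi_-\le A\}$ with probability at least $1/2$.

By Lemma 2.3(i), each descent of $\Phi_-$ from $A^{10}$ to $A^{10}/2$ takes time at least one with probability at least $1/2$. By Lemma 4.1, after each descent the probability of reaching $A$ before returning to $A^{10}$ is at most $e^{-A^5}$.

The mean time needed to reach the unit ball from our fixed starting point is therefore at least $\frac14e^{A^5-CA^2}$. Since $A$ can be arbitrarily large, this mean is infinite. There is no stationary measure. ∎

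*Proof of Theorem C(d).* Let $A$ be large, with all $R\in[A/2,2A^{10}]$ being $0$-levels. Start in $\{\Phi_+\le A\}$, so that $\rho$, $|v|$ and $\log U$ are at most $A$.

Add $-C_3(r,\xi)$ to the drift of $(r,\xi)$. For a large constant $C_3$, the new generator satisfies
$$
\mathcal L^{\mathbb Q}U\le-U+C,\qquad \mathcal L^{\mathbb Q}\rho^2\le-\rho^2+C\langle v\rangle^2 .
$$
Thus $\mathbb E^{\mathbb Q}U(X_{2A})\le C$, and the entropy on $[0,2A]$ is at most $CA^2$. So there is a compact set $\mathcal K$, independent of $A$, that the original diffusion reaches by time $2A$ with probability at least $q=e^{-CA^2}$.

Let $p$ be the supremum, over starting points in $\{\Phi_+\le A\}$, of the probability of reaching $\{\Phi_+\ge A^{10}\}$ before $\mathcal K$. By Lemma 2.3(i), the probability that $\Phi_+$ exceeds $A^{10}/2$ during $[0,2A]$ is at most $e^{-A^5}$. By Lemma 4.1, from $\{\Phi_+\le A^{10}/2\}$ the probability of reaching $A^{10}$ before $\{\Phi_+\le A\}$ is also at most $e^{-A^5}$. The strong Markov property gives
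$$
p\le2e^{-A^5}+(1-q)p,\qquad\text{so}\qquad p\le2e^{CA^2-A^5}.
$$
The diffusion almost surely leaves the bounded set $\{\Phi_+<A^{10}\}$. Letting $A\to\infty$, we conclude that it reaches $\mathcal K$ almost surely from every point. It is recurrent. ∎

## 5. Proof of Theorem A

Clearly (c) implies (b).

*Proof that (b) implies (a).* The two sets are disjoint by the facts recalled in Section 1.

The set $\mathcal P(V)$ is the union over $j$ of the sets of $\varepsilon$ for which $\varepsilon\Delta u=\operatorname{div}(Vu)$ has a positive solution with $u(0)=1$ and $\int u\le j$. Each of these sets is closed in $(0,\infty)$, by Harnack's inequality, Schauder estimates and Fatou's lemma.

Transience is equivalent to the existence of a nonzero solution of
$$
\mathcal Lu=0\ \text{ on }\{|x|>1\},\qquad 0\le u\le1,\qquad u=0\ \text{ on }\{|x|=1\}.
$$
Indeed, in the transient case the probability of never hitting the unit ball is such a solution. In the recurrent case every such solution vanishes, by optional stopping. The set of $\varepsilon$ admitting a solution with $\max_{|x|=2}u\ge1/j$ is closed, by boundary Schauder estimates. Hence $\mathcal T(V)$ is also an $F_\sigma$ set. ∎

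For the remaining implication we use the following result.

**Theorem 5.1 (Bournez–Pouly [5]).** *There is a fixed polynomial system $\dot Y=p(Y)$ with the following property. For all continuous $G:\mathbb R\to\mathbb R$ and $\eta:\mathbb R\to(0,\infty)$, it has a global solution satisfying $|Y_1(t)-G(t)|\le\eta(t)$ for all $t$.*

*Proof that (a) implies (c).* We first construct continuous functions $G_m:[0,\infty)\to[0,2]$ such that:

(i) if $\varepsilon\in P$, then $G_m(\varepsilon)=0$ for all large $m$;

(ii) if $\varepsilon\in T$, then $G_m(\varepsilon)=2$ for all large $m$;

(iii) for every other $\varepsilon>0$, both values occur infinitely often.

Write $P$ and $T$ as increasing unions of compact sets $P_j$ and $T_j$. Cover $O_j=(0,\infty)\setminus(P_j\cup T_j)$ by countably many compact intervals $I$. Choose them with open neighborhoods $I'\subset O_j$ that form a point-finite family.

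Enumerate all triples $(j,I,\theta)$, with $\theta\in\{0,2\}$, as $(j_m,I_m,\theta_m)$, listing each once. By Tietze's theorem, choose $G_m$ equal to $\theta_m$ on $I_m$, to $0$ on $P_m\setminus I_m'$, and to $2$ on $T_m\setminus I_m'$. A point of $P\cup T$ belongs to only finitely many $I'_m$, which gives (i) and (ii). Every other point belongs to some interval $I$ for each $j$, which gives (iii).

Approximate $G_m$ on $[0,m]$, within $1/m$, by a cosine polynomial
$$
Q_m(\varepsilon)=J^{-1}\sum_{j=1}^JA_j\cos(b_j\varepsilon).
$$
Put $t_1=1$ and $t_{m+1}=t_m+m$. On $[t_m,t_{m+1}]$, let $(A^*(t),b^*(t))$ cycle rapidly through the pairs $(A_j,b_j)$, spending equal time on each. Modify these functions on sets of small measure so that they are continuous and vanish for $t\le1$. If the cycling is fast enough and the sets are small enough, then
$$
\Big|\int_{t_m}^te^{-(t-u)}\big(A^*(u)\cos(\varepsilon b^*(u))-Q_m(\varepsilon)\big)\,du\Big|\le\frac1m
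$$
for all $t\in[t_m,t_{m+1}]$ and $\varepsilon\in[0,m]$.

Apply Theorem 5.1 twice. We obtain first components $A(t)$ and $b(t)$ of solutions of the universal system such that, for $t\ge0$,
$$
|A-A^*|\le e^{-t},\qquad |tb-b^*|\le e^{-t}/(1+|A^*|).
$$
Now consider
$$
\dot z_1=-z_1+A(t)\cos(\varepsilon tb(t)),\qquad z_1(0)=0 .
$$
This becomes a program when we adjoin $t$, $\varepsilon$, the two copies of the universal system, and the cosine and sine of $\varepsilon tb(t)$. The last two variables start at $1$ and $0$. The polynomial field of this program does not depend on $P$ or $T$, its initial value is affine in $\varepsilon$, and every input is admissible.

For fixed $\varepsilon$, all $m\ge\varepsilon$ and all $t\in[t_m,t_{m+1}]$,
$$
z_1(t)=e^{-(t-t_m)}z_1(t_m)+(1-e^{-(t-t_m)})\,G_m(\varepsilon)+O(1/m).
$$
By (i)–(iii), the program settles at $0$ for $\varepsilon\in P$ and settles at $2$ for $\varepsilon\in T$. For every other $\varepsilon$ it lingers at both values. Theorem C gives a quadratic field with phase diagram $(P,T)$, in a dimension independent of $P$ and $T$. ∎

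## 6. Proof of Theorem B

By the Davis–Putnam–Robinson–Matiyasevich theorem [10], there is an integer polynomial $D(k,y_0,\dots,y_l)$ with the following property. For positive integers $k$ and $y_0$, we have $y_0\in E_k\cup\{1\}$ if and only if $D(k,y)=0$ for some positive integers $y_1,\dots,y_l$. Put $e_k=\sup(E_k\cup\{1\})$.

Choose an integer polynomial $\Gamma(k,y)$ such that $\Gamma(k,y)\ge100+|\nabla_yD(k,y')|^2$ whenever $\max_i|y_i'-y_i|\le1/2$. For $y\in[1/2,\infty)^{l+1}$ set
$$
G(k,y)=D(k,y)^2+\Gamma(k,y)\sum_i\sin^2(\pi y_i),\qquad \psi_k(y)=y_0\,(1-2G(k,y)).
$$
Let $y^*$ be a nearest vector of positive integers to $y$. Then $\sum_i\sin^2(\pi y_i)\ge4|y-y^*|^2$, and so $D(k,y^*)^2\le2G(k,y)$. If $G(k,y)<1/2$, it follows that $D(k,y^*)=0$ and $|y-y^*|\le1/20$. Therefore
$$
\psi_k\le e_k+\tfrac1{20},\qquad \psi_k(y)=y_0\ \text{ at positive integer zeros of }D(k,\cdot). \tag{6.1}
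$$

We scan this function along the curve
$$
Y_i(t)=\Big(\sin^2(t^{i+1})+\frac1{1+t}\Big)^{-1}\in[1/2,\,1+t],\qquad 0\le i\le l.
$$
By Weyl's criterion, $(t,t^2,\dots,t^{l+1})$ is equidistributed modulo $\pi$ in continuous time. Hence, for each nonempty open set $O\subset(1,\infty)^{l+1}$, the curve spends time at least $c(O)t$ in $O$ during $[t,2t]$, for all large $t$.

Let $\varepsilon=1/k$, and define
$$
\dot\nu=1-\varepsilon\nu,\qquad \dot\varpi=\cos(\varpi/2),\qquad \nu(0)=\varpi(0)=0 .
$$
Then $\nu\to k$ and $\varpi\to\pi$ exponentially fast. Let $\Psi(t)$ be the expression for $\psi_k(Y(t))$ with $k$ and $\pi$ replaced by $\nu(t)$ and $\varpi(t)$. Since $Y$ grows at most linearly, $\Psi(t)=\psi_k(Y(t))+o(1)$. Finally, set
$$
\dot N=\frac{1+\tanh\big(t(\Psi-N)\big)-\big(1+\log(1+t)\big)^{-1}}{1+t},\qquad N(0)=0,
$$
$$
z_1=\tanh(t)\,\big(1-\tanh(t\cos(2\varpi N))\big).
$$
Adjoin as variables the reciprocals, logarithms, hyperbolic tangents, sines and cosines that appear. Their derivatives are polynomials in the variables, with rational coefficients. Their initial values are rational, because the arguments of $\sin$, $\cos$ and $\tanh$ vanish at $t=0$. We obtain a program with rational coefficients, and every input is admissible.

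We claim that
$$
e_k\le\liminf_{t\to\infty}N(t)\le\limsup_{t\to\infty}N(t)\le e_k+\tfrac1{20}. \tag{6.2}
$$

For the upper bound, assume $e_k<\infty$ and fix $\delta>0$. By (6.1), if $t$ is large and $N\ge e_k+1/20+\delta$, then
$$
\dot N\le-\frac1{2(1+t)(1+\log(1+t))}.
$$
The integral of the right side diverges, which proves the upper bound.

For the lower bound, fix $j\in E_k\cup\{1\}$ and $\delta>0$. On $[t,2t]$, the function $N$ can decrease only by $o(1)$. By (6.1) and equidistribution, $\Psi>j-\delta$ during a fixed positive fraction of $[t,2t]$ for all large $t$. So if $N\le j-\delta$ throughout $[t,2t]$, then $N$ increases there by at least a fixed positive amount. It follows that $N$ exceeds $j-\delta$ at arbitrarily late times, and that it can afterwards fall below that value only by $o(1)$. This proves (6.2).

If $E_k$ is finite, (6.2) gives $\liminf\cos(2\varpi N)>0$. Thus the program settles at $0$.

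If $E_k$ is infinite, then $N\to\infty$. Since $|\dot N|\le2/(1+t)$, we have $(\pi-\varpi)N\to0$, and the times taken by $N$ to cross the intervals $[j+0.4,\,j+0.6]$ tend to infinity. During these crossings $z_1\to2$. Thus the program lingers at $2$.

Theorem C(a) and (c) now give a quadratic field $V$ with rational coefficients such that $1/k\in\mathcal P(V)$ exactly when $E_k$ is finite. The set of such $k$ is $\Sigma^0_2$-complete [19], which proves part (a).

For part (b), fix a first-order formula of the real field with finitely many parameters. Consider the assertion that, for some values of the parameters, this formula defines a Lyapunov function for $\varepsilon=1/k$. This is a first-order sentence with rational coefficients, so it is decidable by Tarski's theorem.

Running through all formulas, we see that the set of $k$ admitting a semialgebraic Lyapunov function is recursively enumerable. By Has'minskii's criterion, it is contained in $\{k:1/k\in\mathcal P(V)\}$. If the difference of these two sets were finite, the larger one would be recursively enumerable, contrary to (a). ∎
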